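\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}

\title{Score tests that are valid in finite samples without symmetry, boundedness or finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-sample guarantee of sign-flipping score tests rests on symmetry, which the responses in generalized linear models rarely have. We give a test that holds its level at every sample size for skewed, unbounded and heteroscedastic scores, whose variances may be infinite. It uses exponential weights instead of signs, and adds three artificial observations computed from the largest score. Apart from independence, the only assumption is a bound on the conditional mean of the lower tail. This covers all symmetric distributions, overdispersed counts and Pareto tails. The underlying inequality extends Gaffke's recently proved conjecture to unbounded variables. The test is asymptotically equivalent to the sign-flipping test, over an essentially optimal range of tail bounds. When there are unknown nuisance parameters, we obtain finite-sample validity for every design and link, and for canonical links the asymptotic power of the parametric score test.
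\end{abstract}

\section{Introduction}

We study tests for a coefficient in a generalized linear model (GLM) when only the mean of the response can be trusted. Under the null hypothesis the score is then a sum of independent contributions with mean zero and unknown variances and shapes. \citet{HGF} proposed to calibrate this sum by giving the contributions random signs, and \citet{DeSantis} extended the robustness of that approach in the presence of nuisance parameters. Such tests come with two guarantees. If the contributions are symmetric and the nuisance is known, the level holds at every sample size \citep{Fisher}. Otherwise it holds asymptotically, under conditions that ensure a central limit theorem.

The second guarantee is the one that applies to counts, and it is weakest under strong overdispersion and at the small levels used in multiple testing. For example, let each contribution be $1$ minus a standard exponential variable. The one-sided sign-flipping test of level $2^{-n}$ then rejects with probability $(1-e^{-1})^n$, which for $n=5$ is $0.10$ instead of $0.03$. For stable tails with infinite variance the standardized score is not even asymptotically normal \citep{LMRS}, and heavy tails are a practical concern in Poisson regression \citep{Egger}. This raises the question of whether the finite-sample guarantee can be freed from symmetry without giving up asymptotic power.

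Some restriction on the tails is unavoidable \citep{BS}. For bounded data, valid and asymptotically efficient tests were constructed by \citet{RW}. For data with a known lower bound, \citet{Gaffke} proposed a test based on the Bayesian bootstrap \citep{Rubin} with one extra observation at that bound. Its validity remained a conjecture until the proof of \citet{VT}; see \citet{Ming} and \citet{ZD} for further developments. GLM scores have no such bound, since an unbounded response is multiplied by covariates of both signs.

For unbounded data, \citet{DGG} widen normal intervals using a known bound on the kurtosis. \citet{RM} clip the data at a deterministic level and correct for the clipped part, which requires a known bound on that part. These assumptions exclude many of the symmetric distributions for which sign flipping is exact. \citet{Pin07} allows unbounded data with bounded asymmetry, at the cost of critical values larger than the normal ones.

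Our main result, Theorem~\ref{main}, is an exact inequality for independent, unbounded variables. In Gaffke's test, the extra observation stands for the worst value that could have occurred. We show that it suffices to let it stand for the \emph{mean} of the tail beyond the largest observed score, provided that two observations of the size of that score are added as well. The resulting $p$-value is valid at all levels, with no truncation level and no error term. A single tail bound covers all symmetric distributions together with skewed distributions of unknown scale and infinite variance. Under a Lindeberg condition the new $p$-value and the sign-flipping $p$-value differ by a vanishing amount. To our knowledge, no earlier test combines these properties.

The proof builds on the chain insertion method of \citet{VT}. Their reduction to two-point distributions does not suffice here, because a two-point component can hide a value far beyond everything that is observed. We therefore reveal the tails of all scores together, from the outside in, and let the artificial observations shrink during this process.

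Section~\ref{known} treats known nuisance parameters and Section~\ref{unknown} unknown ones. Section~\ref{multi} concerns many parameters of interest. The appendices contain the proofs.

\section{Known nuisance parameters}\label{known}

Let $\nu_1,\dots,\nu_n$ be score contributions, and regard a large sum as evidence against the null hypothesis $H_0$. A large sum can also occur under $H_0$ because a rare, very negative value happens to be absent. The following assumption limits this possibility. Fix a continuous nondecreasing function $\psi$ on $[0,\infty)$ with $\psi(t)\ge t$.

\begin{assumption}\label{A1}
There are random variables $\tau_i$ with $0\le\tau_i\le|\nu_i|$ such that the pairs $(\nu_i,\tau_i)$ are independent, $\nu_i$ is integrable given $\tau_i$, and almost surely
\begin{equation}\label{tail}
\EE(\nu_i\mid\tau_i)\le0,\qquad \EE(-\nu_i\mid \nu_i<-t,\ \tau_i)\le\psi\{\max(t,\tau_i)\}
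\end{equation}
for every $t\ge0$ for which the conditioning event has positive probability.
\end{assumption}

In the basic case $\tau_i=0$, this says that the mean is at most zero and that the lower tail beyond $t$ has conditional mean at most $\psi(t)$ in absolute value. The variables $\tau_i$ are latent scales, in the spirit of the disintegrations of \citet{Pin09}. They are not needed to compute the test.

\subsection{The test}

Write
\[
S=\sum_{i=1}^n\nu_i,\qquad V=\Big(\sum_{i=1}^n\nu_i^2\Big)^{1/2},\qquad M=\max_{1\le i\le n}|\nu_i|.
\]
Let $E_1,E_2,\dots$ be standard exponential variables, independent of each other and of the data, and define
\begin{equation}\label{pval}
p=\PP\Big\{\sum_{i=1}^nE_i\nu_i\le \psi(M)E_{n+1}+2ME_{n+2}+ME_{n+3}\ \Big|\ \nu_1,\dots,\nu_n\Big\}.
\end{equation}
Thus the sample is augmented by $-\psi(M)$, $-2M$ and $-M$, and $p$ is the probability that a randomly weighted sum is not positive. The sign-flipping $p$-value $p_{\rm flip}$ has the same form, with weights $0$ or $2$ and no augmentation.

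\begin{theorem}\label{main}
Under Assumption~\ref{A1}, $\PP(p\le\alpha)\le\alpha$ for every $n$ and every $\alpha\in[0,1]$.
\end{theorem}

In practice one can draw $w-1$ sets of weights, count the number $D$ of draws for which the event in \eqref{pval} occurs, and report $(1+D)/w$. Given $p$, the count is binomial, so this test has size at most $\lfloor\alpha w\rfloor/w$. If both $(\nu_i)$ and $(-\nu_i)$ satisfy the assumption, twice the smaller one-sided $p$-value gives a two-sided test.

\subsection{Robustness}\label{robust}

The contributions need not have the same distribution, and the following types can occur together in one sample.

\emph{Symmetric scores.} Take $\tau_i=|\nu_i|$. Then \eqref{tail} holds for every admissible $\psi$, so the finite-sample guarantee of sign flipping is retained, even without a finite mean.

\emph{Scores bounded below.} If $\nu_i\ge-c$ and $\EE\nu_i\le0$, take $\tau_i=0$ and $\psi(t)=\max(c,t)$. This is the setting of \citet{VT}, who show that the single term $cE_{n+1}$ then suffices on the right of \eqref{pval}.

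\emph{Overdispersed counts.} Let $Y\ge0$ have mean $\mu\le c$, and suppose $\EE(Y-y\mid Y>y)\le c$ for $y\ge\mu$. Then $Y-\mu$ and $\mu-Y$ satisfy \eqref{tail} with $\psi(t)=c+t$. A negative binomial variable with variance $\mu+\phi\mu^2$, $\phi\ge0$, satisfies this with $c=1+\mu\max(1,\phi)$. Indeed, for $\phi\le1$ its mass function is log-concave, and for $\phi>1$ its successive ratios are at most those of a geometric variable with mean $\phi\mu$. The dispersion may therefore vary arbitrarily between observations, up to a chosen maximum.

\emph{Heavy tails.} A lower tail with $\PP(\nu_i<-t)\propto(t+s)^{-a}$, $a>1$, corresponds to $\psi(t)=(s+at)/(a-1)$. Thus a function $\psi(t)=c+\Gamma t$ with $\Gamma>2$ admits skewed scores with infinite variance.

Finally, no bound on the scales is needed when the shape is regular.

\begin{proposition}\label{scales}
Let $\varepsilon$ have mean zero and a continuous positive density in a neighbourhood of $0$, and suppose that $\EE(-\varepsilon\mid\varepsilon<-t)=O(t)$ as $t\to\infty$. There is a constant $\Gamma$ such that, for independent copies $\varepsilon_i$ and arbitrary constants $\sigma_i\ge0$, the scores $\sigma_i\varepsilon_i$ satisfy Assumption~\ref{A1} with $\psi(t)=\Gamma t$.
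\end{proposition}

\subsection{Power}

The cost of the augmentation can be bounded for each dataset, without any model. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{power}
For all $\nu_1,\dots,\nu_n$ with $V>0$ the following hold.
\begin{enumerate}
\item[(a)] $|p-\Phi(-S/V)|\le3\psi(M)/V$ and $|p-p_{\rm flip}|\le4\psi(M)/V$.
\item[(b)] If $L>0$ and $S\ge V\sqrt{2L}+4\psi(M)L$, then $p\le4e^{-L}$.
\end{enumerate}
\end{theorem}

Under the Lindeberg condition $M/V\to0$ in probability. For a fixed affine $\psi$ and scores of order one, the test is then asymptotically equivalent to the sign-flipping test, and hence to the parametric score test when the model is correct \citep{HGF}. In particular it is asymptotically exact, even if Assumption~\ref{A1} is false. The same holds when $\psi$ grows with $n$, as long as $\psi(M)=o_\PP(\sqrt n)$. This range is essentially the largest possible, and the coefficient of $\psi(M)$ in \eqref{pval} is sharp.

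\begin{proposition}\label{sharp}
\begin{enumerate}
\item[(a)] Consider any test that has level $\alpha$ under Assumption~\ref{A1}. If the $\nu_i$ are i.i.d.\ on $\{-1,1\}$ with mean $\xi/\sqrt n>0$, its power is at most $\alpha\exp\{\xi\sqrt n/\psi(1)\}$.
\item[(b)] For every $\rho<1$, Theorem~\ref{main} becomes false if $\psi(M)$ is replaced by $\rho\psi(M)$ in \eqref{pval}.
\end{enumerate}
\end{proposition}

In (a) we have $M=1$ and $V=\sqrt n$. So our test loses no asymptotic power if $\psi(1)/\sqrt n\to0$, whereas no valid test has asymptotic power above $\alpha$ if $\psi(1)/\sqrt n\to\infty$.

The test also remains useful under infinite variance. Let $\nu_i=\Delta+\varepsilon_i$ with i.i.d.\ centred errors such that $\PP(|\varepsilon_i|>t)=O(t^{-a})$, $1<a<2$. Both $\sum\varepsilon_i$ and $(\sum\varepsilon_i^2)^{1/2}$ are $O_\PP(n^{1/a})$. By Theorem~\ref{power}(b), for fixed affine $\psi$ the power tends to one when $\Delta/n^{1/a-1}\to\infty$. No valid test improves this rate uniformly. Removing the lowest fraction $1/n$ from a null distribution with a Pareto lower tail raises its mean to the order $n^{1/a-1}$, but multiplies rejection probabilities by at most $(1-1/n)^{-n}\le4$.

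\section{Unknown nuisance parameters}\label{unknown}

Let $Y_1,\dots,Y_n$ be independent with $\EE Y_i=\mu(\beta x_i+z_i'\gamma_0)$. The covariates are fixed, $\mu$ is the inverse link, and $\gamma_0$ is an unknown element of a set $\GG\subseteq\mathbb R^k$. We test $H_0:\beta=0$; other null values are handled by an offset. Write $e_i(\gamma)=Y_i-\mu(z_i'\gamma)$, and let $Z$ be the matrix with rows $z_i'$ and columns $z^{(1)},\dots,z^{(k)}$.

\begin{assumption}\label{A2}
Under $H_0$, both $(e_i(\gamma_0))$ and $(-e_i(\gamma_0))$ satisfy Assumption~\ref{A1} with $\psi(t)=c+\Gamma t$, for given $c\ge0$ and $\Gamma\ge1$.
\end{assumption}

\subsection{A valid test with the parametric power}

For $a\in\mathbb R^n$, let $p(a,\gamma)$ be the $p$-value \eqref{pval} computed from $\nu_i=a_ie_i(\gamma)$ and the function $\psi_a(t)=c\|a\|_\infty+\Gamma t$. We eliminate $\gamma$ by the method of \citet{BB}. For a small $\delta>0$, the nuisance scores give the confidence set
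\[
\GG_\delta=\Big\{\gamma\in\GG:\ p(z^{(l)},\gamma)>\frac{\delta}{2k}\ \text{ and }\ p(-z^{(l)},\gamma)>\frac{\delta}{2k}\ \text{ for } 1\le l\le k\Big\}.
\]
Given nonrandom weights $a(\gamma)$, put
\[
p^*=\delta+\sup_{\gamma\in\GG_\delta}p\{a(\gamma),\gamma\},
\]
where the supremum of the empty set is $0$.

\begin{theorem}\label{nuisvalid}
Under $H_0$ and Assumption~\ref{A2}, $\PP(p^*\le\alpha)\le\alpha$ for every $\alpha$, sample size, design, link and number of nuisance parameters.
\end{theorem}

The supremum costs little if the statistic hardly changes over $\GG_\delta$, and this is what the effective score achieves. We now take the canonical link and the corresponding weights
\[
a(\gamma)=x-Z\{Z'W(\gamma)Z\}^{-1}Z'W(\gamma)x,\qquad W(\gamma)=\operatorname{diag}\{\mu'(z_i'\gamma)\}.
\]
Let $S_0$ and $V_0$ be the values of $S$ and $V$ for the effective score contributions $a_i(\gamma_0)e_i(\gamma_0)$ at the true nuisance. Put $L=\log(8k/\delta)$ and $B=c+\Gamma(1+\max_i|Y_i-\EE Y_i|)$. Everything except $\mu$ may depend on $n$.

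\begin{assumption}\label{A3}
\begin{enumerate}
\item[(i)] The function $\mu$ is twice continuously differentiable with $\mu'>0$. The numbers $x_i$, $z_{il}$, $a_i(\gamma_0)$, $\operatorname{var}(Y_i)$ and $z_i'\gamma$, $\gamma\in\GG$, are uniformly bounded. The eigenvalues of $Z'Z/n$ stay away from $0$ and $\infty$, and $n/V_0^2=O_\PP(1)$.
\item[(ii)] $\delta\to0$, $\beta=O(\sqrt{L/n})$ and $B^2L=o_\PP(n)$.
\item[(iii)] $kL=o(\sqrt n)$, or else $\mu$ is the identity and $kL=o(n)$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{nuispower}
Under Assumption~\ref{A3}, $p^*\le\Phi(-S_0/V_0)+o_\PP(1)$. Moreover, if $\alpha\to0$ with $\alpha\ge2\delta$, then for every $\eta>0$,
\[
\PP\Big\{p^*>\alpha\ \text{ and }\ S_0/V_0\ge(1+\eta)\sqrt{2\log(1/\alpha)}\Big\}\to0.
\]
\end{theorem}

The quantity $\Phi(-S_0/V_0)$ is the asymptotic $p$-value of the effective score test with a correctly estimated variance. Hence, if the parametric model is correct, our test has at least the limiting local power of the parametric score test. If the variances are misspecified, it has at least that of the variance-robust score test. For instance, one can take $\delta=1/n$, with $c$ and $\Gamma$ fixed, when the responses have bounded moments of some order above two. The number of nuisance parameters may then be $o(\sqrt n/\log n)$, and $o(n/\log n)$ in the linear model.

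\subsection{An example}

Let $x_i$ indicate one of two groups and let $z_i=1$. Then $H_0$ states that the group means are equal, and $a_i(\gamma)=x_i-\bar x$ for every $\gamma$. The sum $S$ does not depend on $\gamma$, and the supremum is over a scalar. Theorems~\ref{nuisvalid} and~\ref{nuispower} thus give a test for the generalized Behrens--Fisher problem that is valid for all sample sizes and asymptotically as powerful as Welch's test. The groups may be unbalanced and may differ in variance, skewness and tail weight.

\section{Many parameters of interest}\label{multi}

Since Theorems~\ref{main} and~\ref{nuisvalid} hold at every level, they remain usable when the level is divided over very many tests. The next statement follows at once.

\begin{corollary}\label{holm}
Let $d$ hypotheses be tested with $p$-values of the form $p$ or $p^*$, and suppose that the corresponding assumption holds for each true hypothesis. Then Bonferroni's and Holm's procedures control the familywise error rate for all $n$ and $d$, under arbitrary dependence between the tests.
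\end{corollary}

This covers many outcomes, and also a global test of a $d$-dimensional coefficient with $d>n$. By Theorem~\ref{power}(b), a standardized score of $(1+o(1))\sqrt{2\log d}$ suffices for rejection as $d\to\infty$, provided $\psi(M)^2\log d=o(V^2)$. To first order this is the threshold for normal data with known variance. Theorem~\ref{nuispower} gives the same conclusion with unknown nuisance.

In contrast, for skewed data the normal approximation to a standardized sum is guaranteed only for $\log d=o(n^{1/3})$ \citep{JSW}. Sign flipping can also fail: with $d=\lfloor\alpha2^n\rfloor$ independent copies of the example in the Introduction, Bonferroni's procedure has a familywise error rate tending to one.

\section*{Discussion}

A score test that uses only the mean of a GLM can be valid in finite samples for skewed and heavy-tailed responses, without any first-order loss of power. Symmetry is replaced by a bound on conditional tail means. The user has to choose this bound, as some such choice is forced by the theorem of Bahadur and Savage. A generous choice costs nothing asymptotically, and an incorrect one still leaves the usual asymptotic guarantee. The assumption neither implies nor follows from a bound on the kurtosis. It allows infinite variance, but excludes a rare component far beyond the rest of the distribution.

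The augmentation shifts the standardized score by about $\{\psi(M)+3M\}/V$, which is substantial in small samples. We have not studied this cost by simulation, and we do not know whether the two smaller artificial observations can be removed. Unlike resampling-based multiple testing, Corollary~\ref{holm} does not gain power from dependence between the tests. Obtaining that gain with a finite-sample guarantee under Assumption~\ref{A1} is an open problem.

\appendix

\section{Three lemmas}

For a real vector $v$, let $F(v)=\PP(\sum_jv_jE_j\le0)$. If $v$ has at least two nonzero entries, let $\varphi(v)$ be the value at $0$ of the continuous density of $\sum_jv_jE_j$. Both functions are symmetric in their arguments and continuous on such vectors. Further, $F$ is nonincreasing, and $\varphi(v)>0$ if $v$ has entries of both signs. Inequalities between vectors are coordinatewise.

\begin{lemma}\label{ident}
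Let $z$ and $z'$ each have at least two nonzero entries. For real $u,u',y$,
\begin{align}
F(z,u)-F(z,u')&=(u'-u)\,\varphi(z,u,u'),\label{id1}\\
(u'+y)F(z,-y,u')-(u+y)F(z,-y,u)&=(u'-u)\,F(z,u,u').\label{id2}
\end{align}
If $z\le z'$ and $u\le u'$, then
\begin{equation}\label{tp}
\varphi(z,u)\varphi(z',u')\le\varphi(z,u')\varphi(z',u).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_u(s)=1/(1-\mathrm{i}su)$ be the characteristic function of $uE_1$. The identities follow from
\[
\chi_u-\chi_{u'}=-\mathrm{i}s(u'-u)\chi_u\chi_{u'},\qquad
\chi_{-y}\{(u'+y)\chi_{u'}-(u+y)\chi_u\}=(u'-u)\chi_u\chi_{u'},
\]
since multiplication by $-\mathrm{i}s$ corresponds to differentiating a density.

For \eqref{tp} we may assume by continuity that all entries are nonzero. The densities $f_u$ of $uE_1$ are log-concave and increase with $u$ in the likelihood ratio order. This order is preserved by sums of independent variables with log-concave densities \citep[Theorem 1.C.9]{SS}. So the densities $g$ and $g'$ of $\sum z_jE_j$ and $\sum z'_jE_j$ are ordered as well. Since $\varphi(z,u)=\int g(s)f_u(-s)\,ds$, the left side of \eqref{tp} minus the right side equals
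\[
\iint_{s<t}\{g(s)g'(t)-g(t)g'(s)\}\{f_u(-s)f_{u'}(-t)-f_u(-t)f_{u'}(-s)\}\,ds\,dt.
\]
The first factor is nonnegative and the second is nonpositive.
\end{proof}

A \emph{chain} is a sequence $C=(v_1,\dots,v_r)$ of vectors with $v_1\le\dots\le v_r$. For a function $h$ and a number $\pi$, define
\[
\langle h,C\rangle_\pi=\sum_{j=1}^rh(v_j)\{F(v_j)-F(v_{j+1})\},\qquad\text{where }F(v_{r+1}):=\pi.
\]
The next lemma adapts the local insertion lemma of \citet{VT}. It splits an existing coordinate instead of adding a new one, and it allows a positive terminal value $\pi$.

Fix a coordinate $i$ and numbers $t>0$ and $0\le m<m'$, and put $\epsilon=(m'-m)/(m'+t)$. If coordinate $i$ of $v$ equals $m$, let $v^-$ and $v^+$ be obtained by replacing it by $-t$ and by $m'$. Otherwise let $v^-=v^+=v$.

\begin{lemma}\label{insert}
Let $C=(v_1,\dots,v_r)$ be a chain of vectors whose last three coordinates are negative and do not include coordinate $i$. Suppose that
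\begin{enumerate}
\item[(i)] coordinate $i$ of $v_r$ equals $m$;
\item[(ii)] whenever $v_j$ and $v_{j+1}$ differ in a coordinate, its value in $v_j$ is at most $-t$;
\item[(iii)] $F(v_r^+)-(1-\epsilon)F(v_r)\ge\epsilon\pi$.
\end{enumerate}
Let $h$ satisfy $h(v_j^-)\le h(v_j^+)$ for all $j$, and put $\bar h(v)=\epsilon h(v^-)+(1-\epsilon)h(v^+)$. Then there is a chain $C'$ of vectors of the form $v_j^\pm$ with $\langle\bar h,C\rangle_\pi\le\langle h,C'\rangle_\pi$.
\end{lemma}

\begin{proof}
Write $F_j=F(v_j)$ and $F_j^\pm=F(v_j^\pm)$, and set $F_{r+1}=F_{r+1}^+=\pi$. Let $j_0$ be the first index at which coordinate $i$ equals $m$. Before $j_0$ that coordinate is at most $-t$, by (ii). For $j_0\le j\le r$ write $v_j=(z_j,m)$, and define $\theta_j\in[0,1]$ by $F_j=\theta_jF_j^-+(1-\theta_j)F_j^+$. By \eqref{id1},
\begin{equation}\label{theta}
1-\theta_j=\frac{F_j^--F_j}{F_j^--F_j^+}=(1-\epsilon)\frac{\varphi(z_j,-t,m)}{\varphi(z_j,-t,m')}.
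\end{equation}
By \eqref{tp}, $\theta_j$ is nonincreasing in $j$. Set $\theta_{r+1}=0$. We claim that
\begin{equation}\label{local}
(1-\theta_{j+1})(F_j^+-F_{j+1}^+)\ge(1-\epsilon)(F_j-F_{j+1}),\qquad j_0\le j\le r.
\end{equation}
For $j=r$ this is (iii). For $j<r$, pass from $z_j$ to $z_{j+1}$ one coordinate at a time. Consider a step from $z$ to $\tilde z$, in which a value $u\le-t$ is raised to $\tilde u$. By \eqref{id1},
\[
F(z,w)-F(\tilde z,w)=(\tilde u-u)\varphi(\tilde z,u,w),\qquad w\in\{m,m'\}.
\]
Since $(\tilde z,u)\le(z_{j+1},-t)$, relations \eqref{tp} and \eqref{theta} give
\[
(1-\epsilon)\varphi(\tilde z,u,m)\le(1-\theta_{j+1})\varphi(\tilde z,u,m').
\]
Multiplying by $\tilde u-u$ and summing over the steps proves \eqref{local}.

Now let $J\in\{j_0-1,\dots,r\}$ be random with $\PP(J\ge j)=\theta_j$ for $j\ge j_0$, and consider the chain
\[
C_J=(v_1^-,\dots,v_J^-,\ v_{\max(J,j_0)}^+,\dots,v_r^+).
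\]
In $\langle h,C_J\rangle_\pi$, the elements with index at least $j$ have total weight $F_j^--\pi$ if $J\ge j$, and $F_j^+-\pi$ otherwise. The expectation of this weight is $F_j-\pi$. Hence the elements with index $j$ have expected total weight $F_j-F_{j+1}$. For $j\ge j_0$, the expected weight of $v_j^+$ is the left side of \eqref{local}, so it is at least a fraction $1-\epsilon$ of that total. Therefore $\EE\langle h,C_J\rangle_\pi\ge\langle\bar h,C\rangle_\pi$, and some value of $J$ gives the required chain.
\end{proof}

\begin{lemma}\label{extra}
Let $c,t>0$ and $0\le m\le m'\le t$, and let $z$ have nonnegative entries. Then
\[
F(z,m,m',-c,-2t)\ge\frac{c}{c+m'}\prod_l\frac{c}{c+z_l}.
\]
\end{lemma}

\begin{proof}
Condition on all exponential variables except the one multiplying $c$, and use that $\min(1,e^{y-u})\ge e^{-u}\min(1,e^y)$ for $u\ge0$. This shows that the left side is at least
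\[
F(m,m',-c,-2t)\prod_l\frac{c}{c+z_l}.
\]
Put $A=c/(c+m')$ and $A'=2t/(2t+m')\ge2/3$. By monotonicity and lack of memory,
\[
F(m,m',-c,-2t)\ge F(m',m',-c,-2t)=A^2+(1-A)(AA'+A'^2).
\]
This is at least $A$, because $A'^2\ge1-A'\ge A(1-A')$.
\end{proof}

\section{Proofs}

\noindent\textbf{Proof of Theorem~\ref{main}.} Put $\omega(y)=(-\psi(y),-2y,-y)$, so that $p=F(\nu,\omega(M))$.

\medskip
\emph{Step 1: reductions.} Condition on the $\tau_i$ and replace $\psi(t)$ by $\psi\{\max(t,\max_i\tau_i)\}$. This leaves $p$ unchanged, since $M\ge\max_i\tau_i$. So we may assume that $\tau_i=0$.

We may also assume finite supports. For $\eta>0$, partition $(0,\infty)$ into $\lceil\eta^{-2}\rceil$ intervals $(j\eta,(j+1)\eta]$ and one unbounded interval. Use their mirror images on $(-\infty,0)$, and the cell $\{0\}$. Let $\nu_i^\eta$ be the conditional mean of $\nu_i$ given its cell. An event $\{\nu_i^\eta<-t\}$ of positive probability equals, almost surely, $\{\nu_i<-s\}$ for some $0\le s\le t+\eta$. Hence the $\nu_i^\eta$ satisfy \eqref{tail} with $\psi(\cdot+\eta)$. Their $p$-value converges almost surely to $p$ as $\eta\to0$, so its validity implies that of $p$, by Fatou's lemma.

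Next, we may assume $\EE\nu_i=0$. If the mean is negative, replace a negative value of $\nu_i$ by $0$ with a suitable constant probability. This preserves the conditional laws of the lower tail, does not decrease $\nu_i$ and does not increase $M$. So it does not increase $p$.

A centred law with mass function $f$ is a mixture of the point mass at $0$ and the centred two-point laws on $\{-a,b\}$, $a,b>0$, the latter with weights proportional to $(a+b)f(-a)f(b)$. Keep the components with $a\le b$, and give them \emph{level} $a$. For each $b$, merge all components with $a>b$ into one, and give it level $b$. The negative part of a merged component is proportional to $f$ on $(-\infty,-b)$, so it satisfies the tail bound in \eqref{tail} for $t\ge b$. In every component, the absolute value is at least the level.

Condition on the component of each score and discard the scores that vanish; if none remains, $p=1$. Let $\ell>0$ be the largest level. We have arrived at the following situation. The $\nu_i$ are independent and centred, with finitely many atoms. Each has exactly one nonnegative atom $b_i>0$, and $M\ge\ell$. If $\nu_i$ has an atom below $-\ell$, then
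\begin{equation}\label{reduced}
b_i\le\ell\qquad\text{and}\qquad\EE(-\nu_i\mid\nu_i<-t)\le\psi(t)\quad\text{for }t\ge\ell.
\end{equation}

\medskip
\emph{Step 2: revealing the tails.} List the negative atoms of all scores as $-t_1\le\dots\le-t_N$, where atom number $s$ belongs to score $i_s$. Let $N_0$ be the number of indices with $t_s>\ell$. Put $t_{N+1}=0$ and $y_s=\max(t_s,\ell)$.

Let $Q_i^s$ be the law of $\nu_i$ given that it avoids its atoms among the first $s$, and let $m_i^s$ be the mean of $Q_i^s$. Then $m_i^0=0$ and $m_i^N=b_i$. In passing from $s-1$ to $s$, only the law of score $i_s$ changes. With $\epsilon_s=Q_{i_s}^{s-1}(\{-t_s\})\in(0,1)$ we have
\begin{equation}\label{mart}
m_{i_s}^{s-1}=-\epsilon_st_s+(1-\epsilon_s)m_{i_s}^s.
\end{equation}
In particular, $m_i^s$ is nondecreasing in $s$.

Let $\kappa$ be the first $s\le N_0$ with $\nu_{i_s}=-t_s$, and let $\kappa=N_0+1$ if there is none. Then $y_\kappa\le M$. Put $\pi_s=\PP(\kappa>s)$. We claim that
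\begin{equation}\label{star}
\prod_i\frac{c}{c+m_i^s}\ge\pi_s\qquad\text{for }0\le s\le N\text{ and }c\ge\psi(y_{s+1}).
\end{equation}
For $s>N_0$ the right side is zero. For $s\le N_0$, let $q_i$ be the probability that $\nu_i$ equals one of its atoms among the first $s$, so that $\pi_s=\prod_i(1-q_i)$. That event has the form $\{\nu_i<-t\}$ with $\ell\le t\le y_{s+1}$. By centring and \eqref{reduced}, $(1-q_i)m_i^s\le q_ic$. Equivalently, $c/(c+m_i^s)\ge1-q_i$, and \eqref{star} follows.

If $\kappa=s\le N_0$, replace $\nu_{i_s}$ by an independent draw from $Q_{i_s}^{s-1}$, which is at least $-t_s$. If $\kappa=N_0+1$, change nothing. The resulting vector $\nu'$ satisfies $\nu'\ge\nu$, and given $\kappa=s$ its law is $\bigotimes_iQ_i^{s-1}$. Since
\[
p\ge p':=F(\nu',\omega(y_\kappa)),
\]
it suffices to prove that $\PP(p'\le\alpha)\le\alpha$.

\medskip
\emph{Step 3: a recursion.} For $0\le s\le N$, let $\mathcal S_s$ be the set of vectors $(u_1,\dots,u_n,\omega(y))$ such that $y\ge y_{s+1}$ and each $u_i$ is either $m_i^s$ or an atom of $\nu_i$ among the first $s$. The largest element of $\mathcal S_s$ is
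\[
\sigma_s=(m_1^s,\dots,m_n^s,\omega(y_{s+1})).
\]
Keeping only the first of the three artificial observations and using \eqref{star}, we find
\begin{equation}\label{top}
F(\sigma_s)\ge\prod_i\frac{\psi(y_{s+1})}{\psi(y_{s+1})+m_i^s}\ge\pi_s.
\end{equation}

For $v\in\mathcal S_{s-1}$, define $v^\pm\in\mathcal S_s$ as before Lemma~\ref{insert}, with
\[
i=i_s,\qquad t=t_s,\qquad m=m_i^{s-1},\qquad m'=m_i^s.
\]
By \eqref{mart}, the number $\epsilon$ defined there equals $\epsilon_s$. Define functions $h_s$ on $\mathcal S_s$ by
\[
h_N(v)=1\{F(v)\le\alpha\},\qquad h_{s-1}(v)=\epsilon_sh_s(v^-)+(1-\epsilon_s)h_s(v^+).
\]
Each $h_s$ is nondecreasing, because $v\mapsto v^-$ and $v\mapsto v^+$ preserve the order. Started at $\sigma_s$, this recursion generates the law $\bigotimes_iQ_i^s$ one atom at a time. Hence $h_s(\sigma_s)=\PP(p'\le\alpha\mid\kappa=s+1)$ for $s\le N_0$. Therefore $\PP(p'\le\alpha)=R_0$, where
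\[
R_s=\sum_{j=s}^N(\pi_j-\pi_{j+1})h_j(\sigma_j),\qquad R_{N+1}=0.
\]

\medskip
\emph{Step 4: induction.} We show, for $s=N,\dots,0$, that
\begin{equation}\label{induct}
\langle h_s,C\rangle_{\pi_{s+1}}+R_{s+1}\le\alpha\qquad\text{for every chain $C$ in $\mathcal S_s$ that ends in $\sigma_s$.}
\end{equation}
This completes the proof: $F(\sigma_0)=1=\pi_0$, so for $s=0$ and $C=(\sigma_0)$ the left side is $R_0$.

For $s=N$ we have $\pi_{N+1}=0$. The left side of \eqref{induct} telescopes to $F(v)$, where $v$ is the first element of $C$ with $F(v)\le\alpha$, and it is zero if there is no such element.

Assume \eqref{induct} for some $s\ge1$, and let $C$ be a chain in $\mathcal S_{s-1}$ that ends in $\sigma=\sigma_{s-1}$. We verify the conditions of Lemma~\ref{insert} with $\pi=\pi_s$. Condition (i) is clear. If two ordered elements of $\mathcal S_{s-1}$ differ in a coordinate, the smaller value is either one of the first $s-1$ atoms or an entry of $\omega(y)$ with $y\ge y_s$. In both cases it is at most $-t_s$, which gives (ii). For (iii), let $z=(m_l^s)_{l\ne i}$. By \eqref{id2},
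\begin{equation}\label{last}
F(\sigma^+)-\frac{m+y_s}{m'+y_s}F(\sigma)=\frac{m'-m}{m'+y_s}\,F\{z,m,m',-\psi(y_s),-2y_s\}.
\end{equation}
If $s>N_0$, then $\pi_s=0$ and $(m+y_s)/(m'+y_s)\ge1-\epsilon_s$, so (iii) follows. If $s\le N_0$, then $y_s=t_s$, and the two fractions in \eqref{last} are $1-\epsilon_s$ and $\epsilon_s$. Moreover $m'\le b_i\le\ell<t_s$, by \eqref{reduced}. Lemma~\ref{extra} and \eqref{star}, with $c=\psi(y_s)$, show that the last factor in \eqref{last} is at least $\pi_s$. So (iii) holds in this case too.

The lemma gives a chain $C'$ in $\mathcal S_s$ with $\langle h_{s-1},C\rangle_{\pi_s}\le\langle h_s,C'\rangle_{\pi_s}$. Let $v$ be its last element, and let $C''$ be $C'$ followed by $\sigma_s$. Then
\[
\langle h_s,C''\rangle_{\pi_{s+1}}-\langle h_s,C'\rangle_{\pi_s}-(\pi_s-\pi_{s+1})h_s(\sigma_s)
=\{F(\sigma_s)-\pi_s\}\{h_s(\sigma_s)-h_s(v)\},
\]
which is nonnegative by \eqref{top}. Consequently
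\[
\langle h_{s-1},C\rangle_{\pi_s}+R_s\le\langle h_s,C''\rangle_{\pi_{s+1}}+R_{s+1}\le\alpha,
\]
which is \eqref{induct} for $s-1$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{scales}.} For $\psi(t)=\Gamma t$, the conditions \eqref{tail} are invariant under scaling and can be written as linear inequalities in the conditional law. So it suffices to express the law of $\varepsilon$ as a mixture of centred laws, each satisfying them with a constant $\tau$.

Let $f$ be the density near $0$, and let $s>0$ be small. First use all mass on $(0,s)$ to form centred laws on $\{-2b,b\}$, with $\tau=b$. This requires density $f(b)/4$ at $-2b$, which is available for small $s$. Next combine each remaining value $-a\in(-2s,0)$ with the law of $\varepsilon$ given $\varepsilon\ge s$ into a centred law, with $\tau=\min(a,s)$. This uses a positive first moment of order $s^2$, which is also available. Both kinds of component satisfy \eqref{tail} if $\Gamma\ge2$.

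What is left is centred, lives on $\{|\varepsilon|\ge s\}$, and contains the entire tail below $-2s$. With $\tau=s$ it satisfies \eqref{tail} for
\[
\Gamma=2\sup_{t\ge2s}\frac{\EE(-\varepsilon\mid\varepsilon<-t)}{t}\in[2,\infty).\tag*{\qed}
\]

\bigskip
\noindent\textbf{Proof of Theorem~\ref{power}.} (a) We use the Berry--Esseen inequality for independent summands with constant $0.56$ \citep{Shev}, and $\EE|E_1-1|^3=12/e-2<2.42$. It follows that the distribution function of $\sum_i(E_i-1)\nu_i/V$ is within $1.36M/V$ of $\Phi$. The right side in \eqref{pval} has mean at most $4\psi(M)$, and $\Phi$ has Lipschitz constant below $0.4$. Hence $|p-\Phi(-S/V)|\le(1.36+1.6)\psi(M)/V$. Likewise $|p_{\rm flip}-\Phi(-S/V)|\le0.56M/V$.

(b) Let $b=4\psi(M)$ and $0<\theta<1/b$. Markov's inequality and the bound $-\log(1+u)\le-u+u^2/\{2(1-|u|)\}$ give
\[
p\le\frac{\prod_i(1+\theta\nu_i)^{-1}}{\{1-\theta\psi(M)\}(1-2\theta M)(1-\theta M)}
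\le4\exp\Big\{-\theta S+\frac{\theta^2V^2}{2(1-\theta b)}\Big\}.
\]
For $\theta=\sqrt{2L}/(V+b\sqrt{2L})$ the exponent is at most $-L$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{sharp}.} (a) Let $P$ be the alternative law, and put $\Delta=\xi/\sqrt n$ and $c=\psi(1)$. Let $Q$ give weight $q=\Delta/(\Delta+c)$ to the point $-c$ and weight $1-q$ to $P$. Then $Q$ is centred and satisfies \eqref{tail} with $\tau=1$. As $Q^n\ge(1-q)^nP^n$, the power is at most $\alpha(1+\Delta/c)^n\le\alpha e^{n\Delta/c}$.

(b) Take $\psi(t)=\max(n,t)$, and let $\nu_i=1$ with probability $n/(n+1)$ and $\nu_i=-n$ otherwise. All scores equal $1$ with probability tending to $e^{-1}$. For $\rho\in(0,1)$, the modified $p$-value on that event tends to $e^{-1/\rho}<e^{-1}$. Smaller $\rho$ only decreases it. \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{nuisvalid}.} For nonrandom $a$, the variables $a_ie_i(\gamma_0)$ satisfy Assumption~\ref{A1} with $\psi_a$. To see this, multiply by $|a_i|$ the latent scale that belongs to $\operatorname{sign}(a_i)e_i(\gamma_0)$. By Theorem~\ref{main}, $\PP(\gamma_0\notin\GG_\delta)\le\delta$. For $\alpha\ge\delta$ it follows that
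\[
\PP(p^*\le\alpha)\le\delta+\PP\big[p\{a(\gamma_0),\gamma_0\}\le\alpha-\delta\big]\le\alpha.
\]
For $\alpha<\delta$ the test never rejects. \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{nuispower}.} All bounds below are uniform over $\gamma\in\GG_\delta$. Write $\Delta=\gamma-\gamma_0$, $a=a(\gamma)$, $a_0=a(\gamma_0)$, $W=W(\gamma)$ and $W_0=W(\gamma_0)$.

The residuals $e_i(\gamma)$ differ from $Y_i-\EE Y_i$ by bounded amounts. Hence $\|e(\gamma)\|=O_\PP(\sqrt n)$ and $c+\Gamma\|e(\gamma)\|_\infty=O(B)$. Since $\delta/(2k)=4e^{-L}$, Theorem~\ref{power}(b) bounds each coordinate of $Z'e(\gamma)$ by $O_\PP(\sqrt{nL}+BL)=O_\PP(\sqrt{nL})$. Thus $\|Z'e(\gamma)\|=O_\PP(\sqrt{nkL})$. The same bound holds for $\|Z'e(\gamma_0)\|$, by a second moment calculation and $\beta=O(\sqrt{L/n})$. As $\mu'$ is bounded away from zero on the relevant range, $\Delta'Z'\{e(\gamma_0)-e(\gamma)\}$ is at least a constant times $n\|\Delta\|^2$. Therefore
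\[
\|\Delta\|=O_\PP(\sqrt{kL/n}),\qquad\|Z\Delta\|^2=O_\PP(kL).
\]

Let $S(\gamma)$, $V(\gamma)$ and $M(\gamma)$ refer to the contributions $a_ie_i(\gamma)$. For the identity link, $a=a_0$ and $S(\gamma)=S_0$. Otherwise $Z'W_0a_0=0$ gives $a-a_0=-Z\lambda$, where
\[
\lambda=(Z'WZ)^{-1}Z'(W-W_0)a_0,\qquad\|\lambda\|=O(\|\Delta\|).
\]
It follows that $\|a-a_0\|_\infty=O_\PP(k\sqrt{L/n})=o_\PP(1)$. Expanding $\mu$ around $z_i'\gamma$ and using $a'WZ=0$, we obtain
\[
S(\gamma)-S_0=-\lambda'Z'e(\gamma_0)+O(\|a\|_\infty\|Z\Delta\|^2)=O_\PP(kL)=o_\PP(\sqrt n).
\]
In both cases,
\[
|V(\gamma)-V_0|\le\|a-a_0\|_\infty\|e(\gamma)\|+O(\|Z\Delta\|)=o_\PP(\sqrt n),
\qquad \psi_a\{M(\gamma)\}=O_\PP(B).
\]
Since $n/V_0^2=O_\PP(1)$ and $B=o_\PP(\sqrt n)$, Theorem~\ref{power}(a) yields $p(a,\gamma)=\Phi(-S_0/V_0)+o_\PP(1)$. This proves the first claim.

For the second claim put $L'=\log(8/\alpha)\le L$. By Theorem~\ref{power}(b), $p(a,\gamma)\le\alpha/2$ as soon as $S(\gamma)$ is at least
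\[
V(\gamma)\sqrt{2L'}+O_\PP(BL')=\{1+o_\PP(1)\}V_0\sqrt{2\log(1/\alpha)}.
\]
Together with $S(\gamma)=S_0+o_\PP(V_0)$ and $\delta\le\alpha/2$, this gives the result. \qed

\begin{thebibliography}{99}
\small

\bibitem[Bahadur and Savage(1956)]{BS}
Bahadur, R.~R. and Savage, L.~J. The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics}, 27:1115--1122, 1956.

\bibitem[Berger and Boos(1994)]{BB}
Berger, R.~L. and Boos, D.~D. P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association}, 89:1012--1016, 1994.

\bibitem[Derumigny et~al.(2025)]{DGG}
Derumigny, A., Girard, L., and Guyonvarch, Y. Can we have it all? Non-asymptotically valid and asymptotically exact confidence intervals for expectations and linear regressions. arXiv:2507.16776, 2025.

\bibitem[De~Santis et~al.(2025)]{DeSantis}
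De~Santis, R., Goeman, J.~J., Hemerik, J., Davenport, S., and Finos, L. Inference in generalized linear models with robustness to misspecified variances. \emph{Journal of the American Statistical Association}, 2025.

\bibitem[Egger et~al.(2026)]{Egger}
Egger, P.~H., Ji, T., and Wang, Y. The log of gravity under heavy tails: why standard inference fails and how to fix it. arXiv:2609.18750, 2026.

\bibitem[Fisher(1935)]{Fisher}
Fisher, R.~A. \emph{The Design of Experiments}. Oliver and Boyd, 1935.

\bibitem[Gaffke(2005)]{Gaffke}
Gaffke, N. Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Mathematical Methods of Statistics}, 14:451--467, 2005.

\bibitem[Hemerik et~al.(2020)]{HGF}
Hemerik, J., Goeman, J.~J., and Finos, L. Robust testing in generalized linear models by sign flipping score contributions. \emph{Journal of the Royal Statistical Society, Series B}, 82:841--864, 2020.

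\bibitem[Jing et~al.(2003)]{JSW}
Jing, B.-Y., Shao, Q.-M., and Wang, Q. Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Annals of Probability}, 31:2167--2215, 2003.

\bibitem[Logan et~al.(1973)]{LMRS}
Logan, B.~F., Mallows, C.~L., Rice, S.~O., and Shepp, L.~A. Limit distributions of self-normalized sums. \emph{Annals of Probability}, 1:788--809, 1973.

\bibitem[Ming et~al.(2026)]{Ming}
Ming, J., Ramdas, A., Shen, Y., Wang, R., and Waudby-Smith, I. A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661, 2026.

\bibitem[Pinelis(2007)]{Pin07}
Pinelis, I. Exact inequalities for sums of asymmetric random variables, with applications. \emph{Probability Theory and Related Fields}, 139:605--635, 2007.

\bibitem[Pinelis(2009)]{Pin09}
Pinelis, I. Optimal two-value zero-mean disintegration of zero-mean random variables. \emph{Electronic Journal of Probability}, 14:663--727, 2009.

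\bibitem[Ramdas and Martinez-Taboada(2026)]{RM}
Ramdas, A. and Martinez-Taboada, D. Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058, 2026.

\bibitem[Romano and Wolf(2000)]{RW}
Romano, J.~P. and Wolf, M. Finite sample nonparametric inference and large sample efficiency. \emph{Annals of Statistics}, 28:756--778, 2000.

\bibitem[Rubin(1981)]{Rubin}
Rubin, D.~B. The Bayesian bootstrap. \emph{Annals of Statistics}, 9:130--134, 1981.

\bibitem[Shaked and Shanthikumar(2007)]{SS}
Shaked, M. and Shanthikumar, J.~G. \emph{Stochastic Orders}. Springer, 2007.

\bibitem[Shevtsova(2010)]{Shev}
Shevtsova, I.~G. An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Doklady Mathematics}, 82:862--864, 2010.

\bibitem[Vlassis and Thomas(2026)]{VT}
Vlassis, N. and Thomas, P.~S. An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415, 2026.

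\bibitem[Zhu and Duchi(2026)]{ZD}
Zhu, Y. and Duchi, J.~C. Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality. arXiv:2609.05360, 2026.

\end{thebibliography}

\end{document}
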